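# Exact amplitudes and radiation fluxes for Teukolsky equations with any number of singular points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Jing classified radial Teukolsky equations by their metric function $\Delta_n$ and solved the case $n=2$ with the confluent Heun function. We show that the same function solves the equations of every order $n$. First, every sufficiently small analytic deformation of the Kerr or Schwarzschild equation, apart from explicit exceptional modes, is exactly a confluent Heun equation in a new radial coordinate. Its wave solutions and asymptotic amplitudes therefore have closed forms with renormalized parameters. Second, with no smallness assumption, we solve any radial equation that is analytic from a nondegenerate horizon to infinity. The solutions and amplitudes are geometrically convergent series. Each term is a finite combination of derivatives of the confluent Heun function or of its connection coefficients, with weights from an algebraic recursion. The rate of convergence does not depend on the frequency, multipole or spin.

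## I. Introduction

The radiation from a small body orbiting a black hole (BH) is governed by a radial wave equation, which for the Kerr metric is the Teukolsky equation [1]. Each mode requires the solution that is ingoing at the horizon, the solution that is outgoing at infinity, and the incidence amplitude.

For Kerr BHs this problem has been solved in several ways. Leaver used three-term recurrences [2], and Mano, Suzuki and Takasugi (MST) obtained the amplitudes by matching two series of special functions [3]. Chen and Jing [4] wrote a general radial equation with a metric function $\Delta_n$. For $n=2$ they expressed the solutions through the confluent Heun function, derived its connection coefficients at infinity, and computed the fluxes. Bonelli et al. obtained connection formulas from conformal field theory [5]; see also Ref. [6]. Recent work treats generic Kerr orbits without the MST auxiliary parameter [7], extremal Kerr BHs [8], and Kerr–Newman–de Sitter BHs [9]. All these equations belong to the Heun class.

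Effective-one-body metrics, higher-dimensional BHs and modified theories of gravity generally have more singular points and leave this class. Conformal-block expansions exist for Fuchsian equations with more singular points [10]. For small deformations of asymptotically flat BHs, Kimura found that field redefinitions relate different corrections to the potential [11]. Cano et al. [12] applied this idea to the Teukolsky equation at first order and removed all powers below $r^{-3}$. They left open whether a general deformation can be reduced further.

Our method has mathematical antecedents. Menotti used a change of variable to map the Heun equation with two nearby singular points to the hypergeometric equation [13]. Kitaev replaced a cluster of singular points by a single one in isomonodromic systems [14]. The linearized operator below is that of the normal-form theory of Hill's equation [15]. Our first theorem is also close in spirit to the local invertibility of the monodromy map of projective structures [16]. The proofs do not use these results.

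In this work, *we extend the exact confluent Heun solution of Ref. [4], including its asymptotic amplitudes, from $\Delta_2$ to arbitrary $\Delta_n$.* Section II states the class of equations, and Sec. III reduces the fluxes to homogeneous solutions. Section IV gives the closed form for small deformations (Theorem 1). Section V removes the smallness assumption (Theorem 2). Section VI contains applications, Sec. VII compares methods, and Sec. VIII concludes. We set $G=1$ and take the speed of light to be one.

## II. Teukolsky Equations of $\Delta_n$ Type

The general radial equation of Ref. [4] is

$$
\Delta^{1-s}\frac{d}{dr}\Big(\Delta^{s+1}\frac{dR}{dr}\Big)+VR=\Delta\,T,\qquad \Delta=\Delta_n=\sum_{i=0}^{n}b_i r^{2-i}. \tag{1}
$$

Let $r_+$ be the event horizon. Choose a real $c<r_+$, and set

$$
h=r_+-c,\qquad z=\frac{r-c}{h},\qquad \psi=\Delta^{(s+1)/2}R .
$$

With primes denoting $d/dz$, Eq. (1) becomes

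$$
\psi''-Q\psi=S,\qquad Q=\frac{(\Delta^{(s+1)/2})''}{\Delta^{(s+1)/2}}-\frac{h^2V}{\Delta^2},\qquad S=h^2\Delta^{(s-1)/2}T. \tag{2}
$$

We use only the following property of $Q$.

**(H)** $Q$ is holomorphic near the closed ray $[1,\infty]$ of the Riemann sphere, except for a pole of order at most two at $z=1$.

This holds for every $n$ if $b_0\ne0$, the largest real root $r_+$ is simple, and $V=O(r^4)$ is rational with no pole on $[r_+,\infty)$. It also allows non-rational metric functions.

Define $\beta,\alpha_*,\chi$ by

$$
Q=\frac{\beta^2-1}{4(z-1)^2}+O\Big(\frac1{z-1}\Big),\qquad Q=\frac{\alpha_*^2}{4}+\frac{\alpha_*\chi}{z}+O(z^{-2}), \tag{3}
$$

at $z=1$ and $z=\infty$ respectively. The ingoing condition fixes the sign of $\beta$, and $\alpha_*=2i\omega h$ for massless fields.

Except in Sec. V C, we assume $\operatorname{Im}\alpha_*>0$, that is, $\operatorname{Re}\omega>0$. The opposite sign follows by complex conjugation. We also assume $\beta\ne-1,-2,\dots$, since otherwise the ingoing solution cannot be defined by its leading term.

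## III. Fluxes and the Green's Function

For $S=0$, let $\psi^{\rm in}$ be the Frobenius solution and $\psi^\pm$ the solutions with

$$
\psi^{\rm in}\sim(z-1)^{(1+\beta)/2}\quad(z\to1),\qquad \psi^\pm\sim e^{\pm\alpha_*z/2}z^{\pm\chi}\quad(z\to\pm i\infty). \tag{4}
$$

The solutions $\psi^\pm$ decay in the stated directions and are therefore unique. Their asymptotic forms also hold on the positive real axis [17], where $\psi^+$ is the outgoing wave. The incidence and reflection amplitudes $B_-$ and $B_+$ are defined by

$$
\psi^{\rm in}=B_-\psi^-+B_+\psi^+ . \tag{5}
$$

The Wronskian $\psi^{\rm in}\psi^{+\prime}-\psi^+\psi^{{\rm in}\prime}$ equals $\alpha_*B_-$. For a source of compact support and $B_-\neq0$, the retarded solution is $Z^\infty\psi^+$ beyond the source and $Z^{\rm H}\psi^{\rm in}$ between the source and the horizon, where

$$
Z^\infty=\frac{1}{\alpha_*B_-}\int\psi^{\rm in}S\,dz,\qquad Z^{\rm H}=\frac{1}{\alpha_*B_-}\int\psi^{+}S\,dz. \tag{6}
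$$

Each mode flux is $|Z^{\infty,\rm H}|^2$ times a weight fixed by the theory at infinity or at the horizon. The Kerr weights are listed in Ref. [4]. It remains to find $\psi^{\rm in}$, $\psi^+$ and $B_-$.

**Lemma 1.** *Suppose that $Q$, $\alpha_*$ and $\beta$ depend holomorphically on parameters, and that (H) holds on a fixed neighborhood. Then $\psi^{\rm in}(z)$, $\psi^\pm(z)$ and $B_\pm$ are holomorphic in those parameters.*

*Proof.* The Frobenius series converges locally uniformly in the parameters, because its denominators $j(j+\beta)$ do not vanish.

Put $F_\pm=e^{\pm\alpha_*z/2}z^{\pm\chi}$. Then $Q-F_\pm''/F_\pm=O(z^{-2})$, and $F_\pm$ decays exponentially along $z=z_1\pm it$, $t\ge0$, for large real $z_1$. On this half-line $\psi^\pm/F_\pm$ satisfies a Volterra equation whose kernel has an integrable bound. Its Neumann series converges locally uniformly in the parameters.

Continuation along the real axis preserves holomorphy, and $B_\pm$ are Wronskians divided by $\pm\alpha_*$. ∎

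## IV. Closed-Form Solution near the $\Delta_2$ Type

### A. Confluent Heun potentials

We call $U=P(z)/[z^2(z-1)^2]$ a *confluent Heun potential* if $P$ is a polynomial of degree at most four. In the notation of Ref. [4],

$$
U=\frac{\alpha^2}{4}+\frac{\delta}{z}+\frac{\beta^2-1}{4(z-1)^2}+\frac{\gamma^2-1}{4z^2}+\frac{1/2-\eta}{z(z-1)} . \tag{7}
$$

In particular $\gamma^2=4P(0)+1$ and $\eta=\tfrac12+2P(1)-P'(1)$.

For $Q=U$ we denote the solutions (4) by $\phi^{\rm in},\phi^\pm$ and the amplitudes by $D_\pm$. Thus

$$
\phi^{\rm in}=e^{\alpha(1-z)/2}(z-1)^{(1+\beta)/2}z^{(1+\gamma)/2}\,\mathrm{HeunC}(\alpha,\beta,\gamma,\delta,\eta;1-z). \tag{8}
$$

Up to elementary normalization factors, $D_-$ and $D_+$ are the coefficients $D_\odot^\beta$ and $D_\otimes^\beta$ of Ref. [4]. We regard them as known; they can be evaluated as in Refs. [4, 5, 7]. They depend on $\gamma$ only through $\gamma^2$.

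The point $z=0$ is called *resonant* if $\gamma$ is a nonzero integer. It is called *apparent* if it is resonant and the local solutions contain no logarithm.

### B. Reduction theorem

If $\phi''=U\phi$, then $\psi=w'^{-1/2}\phi(w(z))$ solves $\psi''=Q\psi$ with

$$
Q=w'^2\,U(w)-\tfrac12\{w,z\},\qquad \{w,z\}=\frac{w'''}{w'}-\frac32\Big(\frac{w''}{w'}\Big)^2 . \tag{9}
$$

Fix a compact Jordan domain $K$ with smooth boundary that contains $0$ in its interior and does not meet $[1,\infty)$. Let $\Omega$ be its complement in the Riemann sphere.

Let $A^k$ be the Banach algebra of functions holomorphic in $\Omega$ whose first $k$ derivatives extend continuously to $\partial K$. Let $\mathcal Q$ be the space of functions $Q$ with $(1-1/z)^2Q\in A^0$, normed by the supremum of this product. Elements of $\mathcal Q$ satisfy (H) and may have arbitrary singularities inside $K$.

**Theorem 1.** *Let $U_0$ be a confluent Heun potential for which $z=0$ is not apparent. Every $Q\in\mathcal Q$ sufficiently close to $U_0$ has the form (9), where $U$ is a confluent Heun potential close to $U_0$ and*

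$$
w=z+(z-1)g(z),\qquad g\in A^3\ \text{small}.
$$

*(a) If $z=0$ is not resonant for $U_0$, the pair $(w,U)$ is unique near $(z,U_0)$ and is holomorphic in $Q$.*

*(b) If it is resonant, then along any holomorphic family $Q_\varepsilon$ with $Q_0=U_0$, the pair can be chosen holomorphic in $\varepsilon^{1/2}$.*

*Proof. Step 1: the map.* Put $\xi=w-z$ and $\mathcal X=(z-1)A^3$. Let $\mathcal F(\xi,P)$ be the right side of Eq. (9). Then

$$
z^2(z-1)^2\mathcal F=w'^2P(w)\Big(\frac zw\Big)^2\Big(\frac{z-1}{w-1}\Big)^2-\tfrac12z^2(z-1)^2\{w,z\}. \tag{10}
$$

For small $\xi$, the functions $w'$, $w/z$ and $(w-1)/(z-1)$ are close to $1$ in $A^0$, hence invertible. Also $P(w)/z^4$ is a polynomial in $w/z$ and $1/z$. Therefore $\mathcal F$ is a holomorphic map from a neighborhood of $(0,P_0)$ in $\mathcal X\times\mathbb C^5$ to $\mathcal Q$. Its derivative there is

$$
\mathcal T(\xi,\dot P)=L\xi+\frac{\dot P}{z^2(z-1)^2},\qquad L\xi=-\tfrac12\xi'''+2U_0\xi'+U_0'\xi . \tag{11}
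$$

*Step 2: $\mathcal T$ is Fredholm of index zero.* The map $\xi\mapsto\xi'''$ from $\mathcal X$ to $\mathcal Q$ has a one-dimensional kernel, spanned by $z-1$.

Its range consists of the functions in $A^0$ that are $O(z^{-4})$. Indeed, such a function can be integrated three times from infinity in the simply connected domain $\Omega$, and a constant can then be added to give $\xi(1)=0$. This range has codimension six in $\mathcal Q$: there are two polar coefficients at $z=1$ and four Taylor coefficients at infinity. The index is therefore $-5$.

The other terms of $L$ are bounded on $(z-1)A^1$, so they are compact on $\mathcal X$ by the Arzelà–Ascoli theorem. The five coefficients of $\dot P$ raise the index to zero.

*Step 3: the kernel.* Suppose $\mathcal T(\xi,\dot P)=0$. This is a linear differential equation for $\xi$ whose only singular point in $K$ is the regular singular point $0$. Hence $\xi$ continues into $K\setminus\{0\}$. The continuation is single-valued, because $\xi$ is single-valued along $\partial K$, and it has at most a pole at $0$.

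Since $\xi=O(z)$ at infinity and $\xi(1)=0$, it is a finite combination of

$$
\xi_k=(1-z)z^{1-k},\qquad k\ge1 .
$$

Write $\mathcal L=z^2(z-1)^2L$. Direct differentiation gives

$$
\mathcal L\xi_k=(z-1)z^{-k}\Big\{2kP_0-zP_0'+\tfrac12k(k-1)(z-1)\big[k+1-(k-2)z\big]\Big\}. \tag{12}
$$

This is a Laurent polynomial of degree at most four, and its coefficient of $z^{-k}$ is

$$
\tfrac12k\,(k^2-\gamma_0^2). \tag{13}
$$

No lower power occurs. Since $\mathcal L\xi=-\dot P$ has no pole, the largest $k$ present in $\xi$ must satisfy $k^2=\gamma_0^2$.

In the nonresonant case this is impossible. Thus $\mathcal T$ is injective and, by Step 2, invertible. The inverse function theorem proves (a).

*Step 4: the resonant case.* Let $\gamma_0^2=p^2$ with $p$ a positive integer. Near $0$ there are solutions

$$
\psi_2=z^{(1+p)/2}(1+\cdots),\qquad \psi_1=\varphi+\kappa\psi_2\log z,\qquad \varphi=z^{(1-p)/2}(1+\cdots),
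$$

and $\kappa\ne0$ by hypothesis. The operator $L$ annihilates products of solutions, and

$$
Lz^j=-\tfrac12(j-1)\big[(j-1)^2-p^2\big]z^{j-3}+O(z^{j-2}). \tag{14}
$$

Differentiating Eq. (14) in $j$ shows that the logarithm-free part of $L(z\log z)$ is $\tfrac12p^2z^{-2}+O(z^{-1})$. The logarithm-free part of $L\psi_1^2=0$ therefore reads

$$
L\varphi^2=-\kappa p^2z^{-2}+O(z^{-1}).
$$

We claim that $\mathcal T$ is injective on the hyperplane $\dot P(0)=0$. A nonzero kernel element there would, by Step 3, have $\xi=z^{1-p}(1+\cdots)$ after rescaling. It would also have $L\xi=O(z^{-1})$, so

$$
L(\xi-\varphi^2)=\kappa p^2z^{-2}+O(z^{-1}).
$$

Let $z^j$, with $j>1-p$, be the leading power of $\xi-\varphi^2$. By Eq. (14), the left side has a pole of order at least three if $j\le0$, and of order at most one if $j\ge1$. Both contradict $\kappa\neq0$, which proves the claim.

The image of this hyperplane has codimension one. Choose $y\in\mathcal Q$ outside it. By the inverse function theorem, the equation

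$$
\mathcal F(\xi,P)+\sigma y=Q,
$$

with $\gamma^2=4P(0)+1$ prescribed, has a solution $(\xi,P,\sigma)$ holomorphic in $(Q,\gamma^2)$ near $(U_0,p^2)$. It remains to solve $\sigma(Q,\gamma^2)=0$.

Let $t(Q)$ be the trace of the monodromy of $\psi''=Q\psi$ around $K$. It is holomorphic in $Q$. The map $w$ takes a loop around $K$ to a loop encircling $0$ but not $1$, and $w'^{-1/2}$ is single-valued. Hence $t(\mathcal F(\xi,P))=-2\cos\pi\gamma$, and in particular

$$
t\big(U_0-\sigma(U_0,\gamma^2)\,y\big)=-2\cos\pi\gamma .
$$

The right side differs from $t(U_0)$ by a quantity of exact order $(\gamma^2-p^2)^2$. The left side differs from it by $O(\sigma)$. So $\sigma(U_0,\cdot)$ has a zero of order one or two at $p^2$.

By the Weierstrass preparation theorem, $\sigma=0$ is then equivalent to a monic equation of degree one or two in $\gamma^2$, with coefficients holomorphic in $Q$. It has a root near $p^2$, and along a holomorphic family a root is holomorphic in $\varepsilon^{1/2}$. This proves (b). ∎

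### C. Ingoing and outgoing waves

Write $w=w_\infty z+w_0+O(1/z)$. Expanding Eq. (9) at $z=1$ and $z=\infty$ shows that $U$ and $Q$ have the same $\beta$, and that

$$
\alpha=\alpha_*/w_\infty,\qquad \delta=\chi\alpha . \tag{15}
$$

Once the asymptotic data (3) are given, only $\alpha$, $\gamma^2$ and $\eta$ are renormalized.

Since $w-1=(z-1)(1+g)$ with $g$ small, the physical ray is mapped into a narrow sector about itself. All functions thus stay on their principal branches. Matching the normalizations (4) gives

$$
\psi^{\rm in}=w'(1)^{-\beta/2}\,\frac{\phi^{\rm in}(w)}{\sqrt{w'}},\qquad
\psi^\pm=w_\infty^{1/2\mp\chi}e^{\mp\alpha w_0/2}\,\frac{\phi^\pm(w)}{\sqrt{w'}} . \tag{16}
$$

Substitution in Eq. (5) gives the amplitudes:

$$
B_\pm=C_\pm\,D_\pm(\alpha,\beta,\gamma,\delta,\eta),\qquad C_\pm=w'(1)^{-\beta/2}\,w_\infty^{-1/2\pm\chi}\,e^{\pm\alpha w_0/2}. \tag{17}
$$

Equation (6) becomes

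$$
Z^\infty=\frac{w_\infty^{1/2+\chi}e^{\alpha w_0/2}}{\alpha_*D_-}\int\frac{\phi^{\rm in}(w)}{\sqrt{w'}}S\,dz,\qquad
Z^{\rm H}=\frac{w'(1)^{\beta/2}}{\alpha D_-}\int\frac{\phi^{+}(w)}{\sqrt{w'}}S\,dz. \tag{18}
$$

These formulas are exact in the deformation. For $w=z$ they reduce to the $\Delta_2$ solution. Since $C_-\ne0$, the quasinormal modes are the zeros of $D_-$ at the renormalized parameters.

### D. Algebraic recursion

Suppose $U_0$ is nonresonant and

$$
z^2(z-1)^2Q_\varepsilon=P_0+\sum_{j\ge1}\varepsilon^jN_j ,
$$

where each $N_j$ is a Laurent polynomial of degree at most four. Write $\xi=\sum_{j\geq1}\varepsilon^j\xi^{(j)}$ and $P=\sum_{j\geq0}\varepsilon^jP_j$. At order $j$, Eq. (9) is

$$
\mathcal L\xi^{(j)}+P_j=N_j-G_j . \tag{19}
$$

Here $G_j$ is the coefficient of $\varepsilon^j$ in Eq. (10), evaluated with $\xi$ and $P$ truncated after order $j-1$.

Assume inductively that the earlier $\xi^{(i)}$ are finite combinations of the $\xi_k$. Then $w'$, $w/z$ and $(w-1)/(z-1)$ are series in $\varepsilon$ with constant term $1$ and coefficients polynomial in $1/z$. Hence $G_j$ is a Laurent polynomial of degree at most four.

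To solve Eq. (19), subtract a multiple of $\mathcal L\xi_k$ to cancel the most negative power $z^{-k}$, and repeat until no negative power remains. The multiples give $\xi^{(j)}$, and the remainder is $P_j$. The only divisions are by the numbers (13).

Since $\mathcal T$ is injective, this procedure produces the Taylor coefficients of the pair in Theorem 1(a). The resulting series therefore converge for small $\varepsilon$.

## V. Exact Series for Arbitrary $\Delta_n$

### A. Interpolating equation

Now let $Q$ be any potential satisfying (H), and put $N=z^2(z-1)^2Q$. Let $P_0$ be the polynomial of degree at most four determined by

$$
N-P_0=O(z)\ \ (z\to\infty),\qquad P_0(1)=N(1),\qquad P_0(0)=-\tfrac14 .
$$

The associated potential $U_0$ has $\gamma_0=0$, so it is nonresonant. Denote its parameter $\eta$ by $\eta_0$. We can write

$$
N-P_0=(z-1)f(1/z),\qquad f(y)=\sum_{k\geq0} f_ky^k\ \text{ near } y=0,
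$$

where $f$ is holomorphic near $[0,1]$. Define

$$
Q_\varepsilon=U_0+\frac{\varepsilon f(\varepsilon/z)}{z^2(z-1)} . \tag{20}
$$

Then $Q_0=U_0$ and $Q_1=Q$. The added term has at most a simple pole at $1$ and is $O(z^{-3})$ at infinity, so $\alpha_*$, $\beta$ and $\chi$ do not depend on $\varepsilon$.

The recursion (19) applies with $N_j=f_{j-1}(z-1)z^{1-j}$. Its divisors are $k^3/2$, so it never breaks down.

Let $\Sigma$ be the open set of those $\varepsilon$ for which $f$ continues analytically along the segment $[0,\varepsilon]$. It contains $[0,1]$. For rational $Q$, it contains the plane minus the rays $\{t/z_i:t\ge1\}$, where $z_i\ne0,1$ are the poles of $Q$.

### B. Connection formula

Regard $D_\pm$ as functions of $(\alpha,\gamma^2,\eta)$ at fixed $\beta$ and $\chi=\delta/\alpha$.

**Theorem 2.** *Let $Q$ satisfy (H). There are $\rho<1$ and a holomorphic map $E$ from the disc $|\tau|<1/\rho$ into $\Sigma$ with $E(0)=0$ and $E(1)=1$. For any such map, define operators $\mathcal D_j^\pm$ by the formal identity*

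$$
\sum_{j\ge0}\tau^j\mathcal D_j^\pm=C_\pm(\varepsilon)\exp\Big[\big(\alpha(\varepsilon)-\alpha_*\big)\partial_\alpha+\gamma^2(\varepsilon)\,\partial_{\gamma^2}+\big(\eta(\varepsilon)-\eta_0\big)\partial_\eta\Big]_{\varepsilon=E(\tau)} . \tag{21}
$$

*The series in $\varepsilon$ come from Eq. (19), and the derivatives do not act on them. Then*

$$
B_\pm=\sum_{j=0}^{\infty}\mathcal D_j^\pm D_\pm\Big|_{(\alpha,\gamma^2,\eta)=(\alpha_*,0,\eta_0)} , \tag{22}
$$

*and the following hold.*

1. *$\mathcal D_j^\pm$ has order at most $j$. Its coefficients are polynomials, over the rationals, in $\alpha_*,\beta,\chi,\eta_0,f_0,\dots,f_{j-1}$ and the Taylor coefficients of $E$.*
2. *The remainder after $J$ terms is $O(\varrho^J)$ for every $\varrho\in(\rho,1)$.*
3. *Expanding Eq. (16) in the same way gives series for $\psi^{\rm in}$ and $\psi^\pm$ in derivatives of $\phi^{\rm in}$ and $\phi^\pm$. They converge at the same rate, together with their $z$-derivatives, locally uniformly in $z>1$.*
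4. *If all other singularities of $Q$ lie in $|z|\le\rho<1$, one may take $E(\tau)=\tau$.*

*Proof.* To construct $E$, take

$$
E(\tau)=\frac{\log(1-\theta\tau)}{\log(1-\theta)},\qquad 0<\theta<1 .
$$

For $|\tau|\le1$, the numerator has real part in $[\log(1-\theta),\log2]$ and imaginary part in $(-\pi/2,\pi/2)$. Thus $E(\tau)$ lies within $3/|\log(1-\theta)|$ of $[0,1]$. For $\theta$ close to $1$, the closed unit disc is mapped into $\Sigma$, and by compactness so is a slightly larger disc. In the situation of item 4, $f$ is holomorphic in $|y|<1/\rho$, so $\Sigma$ contains this disc.

For $\varepsilon\in\Sigma$, the potential $Q_\varepsilon$ satisfies (H), locally on a fixed neighborhood. By Lemma 1, its amplitudes $B_\pm(\varepsilon)$ are holomorphic in $\Sigma$. Hence $B_\pm(E(\tau))$ is holomorphic in $|\tau|<1/\rho$, and its Taylor series converges at $\tau=1$ to the amplitude of $Q$. Cauchy's estimate bounds the remainder after $J$ terms by

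$$
\frac{\varrho^{J}}{1-\varrho}\,\max_{|\tau|=1/\varrho}\big|B_\pm(E(\tau))\big| . \tag{23}
$$

It remains to identify the Taylor coefficients. Take $K=\{|z|\le\frac12\}$. For small $\varepsilon$, the family $Q_\varepsilon$ is holomorphic in $\mathcal Q$, so Theorem 1(a) and Eq. (17) apply. The functions $D_\pm$ are holomorphic by Lemma 1. Taylor's formula applied to Eq. (17) then gives exactly Eqs. (21) and (22).

Each shift in Eq. (21) is $O(\tau)$, which bounds the order of $\mathcal D_j^\pm$. The coefficients are polynomial because Eq. (19) divides only by $k^3/2$, and because $w'(1)$ and $w_\infty$ are series with constant term $1$.

The same argument applies to Eq. (16), with Lemma 1 used on a complex neighborhood of any compact interval in $z>1$. This gives item 3. ∎

The choice of $E$ and $\rho$ depends only on the positions of the singular points. If the other singular points $r_i$ are finite in number and satisfy $\operatorname{Re}r_i<r_+$, then a sufficiently negative $c$ gives

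$$
\rho=\max_i\frac{|r_i-c|}{r_+-c}<1 . \tag{24}
$$

For example, take $\Delta=r^2[1-(r_+/r)^{d-3}]$ with $d\ge5$ and $V$ singular at most at $r=0$. The choice $c=-r_+$ gives $\rho=\max\{\tfrac12,\cos\frac{\pi}{d-3}\}$ for every frequency, multipole and spin.

### C. Nonzero cosmological constant

A cosmological horizon or an anti-de Sitter boundary is a regular singular point. Place it at $z=\infty$, by a Möbius transformation if necessary. Then (H) holds with

$$
Q=\frac{\beta_\infty^2-1}{4z^2}+O(z^{-3}).
$$

The solution $\psi^+$ is replaced by the Frobenius solution $\psi^\infty\sim z^{(1-\beta_\infty)/2}$, with $\beta_\infty\ne-1,-2,\dots$.

Theorem 1 places no condition on $\alpha$. Equation (9) now forces $\alpha=\delta=0$ and preserves $\beta_\infty$, so the model equation is hypergeometric. Gauss's connection formula gives

$$
\psi^{\rm in}\psi^{\infty\prime}-\psi^\infty\psi^{{\rm in}\prime}
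=-\frac{w'(1)^{-\beta/2}\,w_\infty^{\beta_\infty/2}\;\Gamma(1+\beta)\,\Gamma(1+\beta_\infty)}{\Gamma\big(\frac{1+\beta+\beta_\infty+\gamma}{2}\big)\,\Gamma\big(\frac{1+\beta+\beta_\infty-\gamma}{2}\big)} . \tag{25}
$$

For the Heun equation this has the structure of the formulas in Refs. [5, 6]. Lemma 1 holds by the Frobenius argument at both ends, and the family (20) preserves $\beta_\infty$. The proof of Theorem 2 therefore applies to Eq. (25), with derivatives in $\gamma^2$ only.

## VI. Application to Deformed Kerr and Schwarzschild BHs

### A. The hypothesis of Theorem 1

For a subextremal Kerr BH, take $c=r_-$. Then [4]

$$
\gamma_0=s-2i\,\frac{(r_-^2+a^2)\omega-am}{r_+-r_-}.
$$

For real $\omega$, this is nonresonant whenever $(r_-^2+a^2)\omega\ne am$.

For a Schwarzschild BH, $\gamma_0=s$. Scalar modes are nonresonant. For $|s|=1,2$, put $\Lambda=\ell(\ell+1)$ and expand $U_0=(s^2-1)/(4z^2)+u_1/z+u_0+O(z)$. One finds

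$$
u_1=\tfrac12(s^2-1)-\Lambda,\qquad u_0=\tfrac34(s^2-1)-\Lambda+6isM\omega .
$$

The Frobenius recursion gives the coefficient of the logarithm:

$$
\kappa=u_1=-\Lambda\quad(|s|=1),\qquad \kappa=\tfrac12(u_0-u_1^2)=3isM\omega-\tfrac12\Lambda(\Lambda-2)\quad(|s|=2).
$$

This vanishes only at the purely imaginary algebraically special frequencies. Theorem 1 thus covers every scalar, electromagnetic and gravitational Schwarzschild mode with $\operatorname{Re}\omega\ne0$.

### B. Modified Teukolsky equations

In our normalization, the deformation of Ref. [12] adds a finite sum $\sum_{k\le4}a_k(r/r_+)^k$ to $V$. The terms with $k\ge0$ preserve the form (7). The others are singular only at $r=0$, and we choose $K$ to contain this point and $r_-$.

Theorem 1 then removes all negative powers for small $a_k$, to all orders. This answers the question left open in Ref. [12], with a transformation that need not be rational. Five parameters remain. In the nonresonant case none is redundant: by uniqueness, distinct confluent Heun potentials near $U_0$ are not related by such a map $w$. If the deformation preserves the data (3), three parameters remain.

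### C. Fluxes for a $\Delta_3$-type BH

Consider a massless scalar field on the static metric with $-g_{tt}=g^{rr}=\Delta/r^2$ and $\Delta=r^2-2Mr-b/r$. Use units $r_+=1$, so that $2M=1-b$, and take $c=0$. Then

$$
\Delta=z(z-1)\big[1+b(z^{-1}+z^{-2})\big],\qquad V=\omega^2z^4-\Lambda\Delta .
$$

For $0<b<1$, the extra singular points have modulus $\sqrt b$. Theorem 2 solves this whole family with $\rho=\sqrt b$.

For small $b$, Theorem 1 gives a single confluent Heun function. Expanding Eq. (2) in $b$,

$$
P_0=\Lambda z(z-1)-\tfrac14-\omega^2z^4,\qquad N_1=\frac{z-1}{z^2}\Big[\frac{z-4}{2}-\Lambda z(z+1)\Big]+2\omega^2z^2(z+1).
$$

Two eliminations with Eq. (12) give

$$
\xi^{(1)}=(2-\Lambda)\xi_1+\tfrac12\xi_2,\qquad P_1=2\omega^2z^2(z+1)+(z-1)\big[2(\Lambda-2)\omega^2z^3-\Lambda^2\big].
$$

Hence, up to $O(b^2)$,

$$
\begin{aligned}
w&=z+b(z-1)\Big(\Lambda-2-\frac1{2z}\Big), &\alpha&=2i\omega\,[1-b(\Lambda-2)],\\
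\beta&=-2i\omega(1-2b), &\gamma^2&=4b\Lambda^2,\\
\delta&=-2\omega^2[1-b(\Lambda-1)], &\eta&=2\omega^2-\Lambda+b\,[\Lambda^2-2(\Lambda-1)\omega^2].
\end{aligned} \tag{26}
$$

As a check, these values agree with Eq. (15) and with the exact invariants $\beta=-2i\omega/(1+2b)$ and $\chi=2iM\omega$.

Let a scalar charge $q$ move on a circular equatorial orbit of radius $z_0$, angular frequency $\Omega_0$ and redshift factor $u^t$. In Gaussian units the source of the mode $\omega=m\Omega_0$ is

$$
S=-\frac{4\pi q\,\bar Y_{\ell m}(\pi/2,0)}{u^t\sqrt{\Delta(z_0)}}\,\delta(z-z_0).
$$

A mode carries the flux $\omega^2r^2|R|^2/4\pi$ through either boundary. Using Eq. (6) and $\Delta'(1)=1+2b$, we obtain

$$
\begin{pmatrix}\dot E_\infty\\ \dot E_{\rm H}\end{pmatrix}
=\frac{2\pi q^2}{(u^t)^2\Delta(z_0)}\sum_{\ell\ge1}\sum_{m=1}^{\ell}\frac{|Y_{\ell m}(\pi/2,0)|^2}{|B_-|^2}
\begin{pmatrix}|\psi^{\rm in}(z_0)|^2\\ |\psi^+(z_0)|^2/(1+2b)\end{pmatrix}. \tag{27}
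$$

Every term is given exactly by Theorem 2. For each mode and small enough $b$, it is also given by Eqs. (16) and (17).

## VII. Comparison with Other Methods

| Method | Equations covered | Result |
|---|---|---|
| Refs. [3, 4, 7] | $\Delta_2$ type | Exact solutions and amplitudes |
| Refs. [5, 6, 8, 9] | Heun class | Connection formulas |
| Ref. [10] | Fuchsian | Conformal-block expansions |
| Ref. [12] | Small deformations of Kerr | First-order reduction, with negative powers remaining |
| Theorem 1 | Small analytic deformations of the $\Delta_2$ type | One confluent Heun function, exact to all orders |
| Theorem 2 | Every equation satisfying (H) | Geometrically convergent series with finite algebraic terms |

The series (22) is a rearranged Born series for the family (20), and its convergence follows from classical arguments. What is new is that all of its iterated integrals are evaluated in closed form through the $\Delta_2$ solution. Any method for the Kerr connection coefficients therefore carries over to arbitrary $\Delta_n$. We report no numerical tests and make no claim about speed relative to direct integration.

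## VIII. Conclusion

We have extended the exact confluent Heun approach to radiation fluxes from the $\Delta_2$ type to every $\Delta_n$ with a nondegenerate horizon. The results are as follows.

1. Near a $\Delta_2$-type equation whose inner singular point is not apparent, every analytic deformation is again a confluent Heun equation. Its solutions and amplitudes are Eqs. (16)–(18).
2. For an arbitrary equation satisfying (H), the amplitudes are given by Eq. (22). The geometric rate is set by the singular points alone, and no low-frequency, weak-field or small-deformation condition is needed.
3. With a cosmological constant, the same construction needs only Gamma functions and their derivatives.

The neighborhood in Theorem 1 and the constant in Eq. (23) depend on the mode, and we have not estimated the sum over modes. Asymptotically flat BHs with degenerate horizons, and coupled or nonseparable equations, are not covered.
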